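\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Short proofs for the JCIR process]
{Short proofs of the moment and ergodicity theorems for the jump-diffusion CIR process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 60J25, 37A25; Secondary 60G44, 60J80}

\keywords{CIR model with jumps, fractional moments, ergodicity, exponential supermartingale, minorization}

\begin{abstract}
Jin, Kremer and R\"udiger determined which moments of the jump-diffusion CIR process are finite. They also proved that the process is ergodic if its big jumps have a logarithmic moment, and exponentially ergodic if they have a power moment. We give short, self-contained proofs of both theorems. An exponential supermartingale shows that the process has the same finite moments as the subordinator driving it. A lower bound for the transition probabilities exhibits the invariant law as an increasing limit of measures, which gives its existence and the rate of convergence in total variation in one step.
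\end{abstract}

\maketitle

\section{Introduction}

This note concerns the jump-diffusion CIR (JCIR) process, obtained by adding positive jumps to the interest rate model of Cox, Ingersoll and Ross \cite{CIR}. It is the solution $X=(X_t)_{t\geqslant0}$ of
\begin{equation}\label{eq:sde}
\dd X_t=(a-bX_t)\,\dd t+\sigma\sqrt{X_t}\,\dd B_t+\dd J_t,\qquad X_0=x\geqslant0.
\end{equation}
Here $a\geqslant0$ and $b,\sigma>0$, the process $B$ is a standard Brownian motion, and $J$ is an independent subordinator without drift. The only standing assumption on the L\'evy measure $\nu$ of $J$, a measure on $(0,\infty)$, is
\begin{equation}\label{eq:nu}
\int_0^\infty(z\wedge1)\,\nu(\dd z)<\infty.
\end{equation}
Equation \eqref{eq:sde} has a unique strong solution, which is a non-negative, time-homogeneous Markov process; see \cite{FL}. We write $\E_x$ for the expectation and $\bP^t(x,\cdot)$ for the law of $X_t$ when $X_0=x$.

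Motivated by parameter estimation, Jin, Kremer and R\"udiger \cite{JKR} proved two theorems on how the big jumps of $J$ affect $X$. Our purpose is to simplify the proofs of both. The first one, \cite[Theorem 1.1]{JKR}, deals with moments.

\begin{thm}\label{thm:moments}
For every $\kappa>0$, the following statements about the JCIR process are equivalent:
\begin{enumerate}
\item[(i)] $\E_x[X_t^\kappa]$ is finite for every $x\geqslant0$ and every $t>0$;
\item[(ii)] $\E_x[X_t^\kappa]$ is finite for at least one pair $x\geqslant0$, $t>0$;
\item[(iii)] $\int_{\{z>1\}}z^\kappa\,\nu(\dd z)<\infty$.
\end{enumerate}
\end{thm}

The proof in \cite{JKR} splits the law of $X_t$ into three convolution factors. It relies on two-sided moment estimates for Bessel distributions and on a theorem about exponential moments of affine processes. Ji and Li \cite[Theorem 2.2]{JL} treat convex moment functions for continuous-state branching processes with immigration (CBI processes) by a renewal argument over the big jumps; this covers $\kappa\geqslant1$ with $x>0$. Upper bounds for moments of general affine processes are obtained from Lyapunov functions in \cite{FJR}.

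The second theorem, \cite[Theorem 1.2]{JKR}, extends a result of \cite{JRT} on the long-time behavior. The process $X$ is said to be \emph{ergodic} if it has exactly one invariant probability measure $\pi$ and $\|\bP^t(x,\cdot)-\pi\|_{TV}\to0$ as $t\to\infty$ for each $x\geqslant0$. It is \emph{exponentially ergodic} if, moreover, this distance is at most $C(x)e^{-\delta t}$ for all $x\geqslant0$ and $t>0$, with $C(x)<\infty$ and a constant $\delta>0$.

\begin{thm}\label{thm:ergodic}
The JCIR process has the following properties.
\begin{enumerate}
\item[(a)] It is ergodic whenever $\int_{\{z>1\}}\log z\,\nu(\dd z)<\infty$.
\item[(b)] It is exponentially ergodic whenever $\int_{\{z>1\}}z^\kappa\,\nu(\dd z)<\infty$ for some $\kappa>0$. In this case there is a constant $C<\infty$ such that
\[
\|\bP^t(x,\cdot)-\pi\|_{TV}\leqslant C(1+x)e^{-(\kappa\wedge1)bt},\qquad x\geqslant0,\ t>0.
\]
\end{enumerate}
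\end{thm}

In \cite{JKR} this is shown for $a>0$ and without an explicit rate, by means of positive transition densities, Foster--Lyapunov functions and the theory of Meyn and Tweedie \cite{MT}. The earlier work closest to our proof is the coupling approach of Li and Ma \cite[Section 2]{LM} for CBI processes. It was carried over to immigration with jumps by Friesen \emph{et al.} \cite{FJKR} (see Remark \ref{rem:sharp}) and to measure-valued processes by Li \cite[Section 4]{Li20}, who builds the coupling directly from convolutions. For a recent coupling in the case without diffusion, see Chen and Ma \cite{CM}. The coupling approach has two stages. One obtains $\pi$ from a weak limit theorem, such as that of Pinsky \cite{Pinsky} (see \cite[Theorem 3.20]{Li11}), and then estimates the total variation distance by the survival probability of a branching process.

Our proof of Theorem \ref{thm:moments} uses no formula for the law of $X_t$. With $\theta=2b/\sigma^2$ and $L_t=at+J_t$, one integration by parts in \eqref{eq:sde} leads to
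\[
\E_x\big[e^{\theta(X_t-L_t)}\big]\leqslant e^{\theta x}
\qquad\text{and}\qquad
\E_x\big[e^{\theta(e^{-2bt}L_t-X_t)}\big]\leqslant1.
\]
So $X_t$ and $L_t$ have the same finite moments, and both implications follow for all $\kappa$ and $x$ at once. For Theorem \ref{thm:ergodic} we borrow from \cite{LM,Li20} the idea of using the extinction probability, but we state it as an inequality between measures. This inequality shows that $\bP^t(0,\cdot)$, multiplied by an explicit factor tending to one, \emph{increases} with $t$. The limit is $\pi$, and the missing mass bounds the distance to it. Thus the two stages become one, and no weak limit theorem or coupling construction is needed. Beyond the existence and the Markov property of $X$, we use only textbook facts on stochastic calculus, Poisson random measures and Laplace transforms.

Section \ref{sec:prelim} contains two classical lemmas, with their proofs. The inequality between measures is derived in Section \ref{sec:lower}. Section \ref{sec:moments} proves Theorem \ref{thm:moments} and depends only on Lemma \ref{lem:sub}. The two parts of Theorem \ref{thm:ergodic} are proved in Sections \ref{sec:erg} and \ref{sec:exp}.

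\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

For measures on $[0,\infty)$, the relation $\mu\geqslant\mu'$ means that $\mu(A)\geqslant\mu'(A)$ for all Borel sets $A$. We use the norm $\|\mu\|_{TV}=\sup_{|f|\leqslant1}|\int f\,\dd\mu|$ and write $y^+=y\vee0$. Throughout,
\[
\theta:=\frac{2b}{\sigma^2},\qquad L_t:=at+J_t,\qquad
F(\lambda):=a\lambda+\int_0^\infty(1-e^{-\lambda z})\,\nu(\dd z),\quad\lambda\geqslant0.
\]
The function $F$ is non-decreasing, and it is finite by \eqref{eq:nu}. We denote the compensated jump measure of $J$ by $\widetilde N(\dd s,\dd z)$.

\subsection{The JCIR process}

For $\lambda>0$ and $t\geqslant0$, define $v_t(\lambda)\in(0,\lambda]$ by
\begin{equation}\label{eq:v}
\frac1{v_t(\lambda)}=\frac{e^{bt}}{\lambda}+\frac{e^{bt}-1}{\theta}.
\end{equation}
Then $v_0(\lambda)=\lambda$ and $\dot v+bv+\frac12\sigma^2v^2=0$, where the dot is the time derivative. The next formula is the usual Laplace transform of a CBI process \cite{KW}.

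\begin{lem}\label{lem:laplace}
For all $x,t\geqslant0$ and $\lambda>0$,
\begin{equation}\label{eq:laplace}
\E_x\big[e^{-\lambda X_t}\big]=\exp\Big\{-xv_t(\lambda)-\int_0^tF(v_r(\lambda))\,\dd r\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Put $W_s:=\exp\{-v_{t-s}(\lambda)X_s+\int_0^sF(v_{t-r}(\lambda))\,\dd r\}$ for $s\in[0,t]$. With $v$ and $\dot v$ evaluated at time $t-s$, It\^o's formula gives
\[
\frac{\dd W_s}{W_{s-}}=\big(\dot v+bv+\tfrac12\sigma^2v^2\big)X_s\,\dd s-\sigma v\sqrt{X_s}\,\dd B_s+\int_0^\infty(e^{-vz}-1)\,\widetilde N(\dd s,\dd z).
\]
The first term vanishes, so $W$ is a local martingale. Since $0\leqslant W\leqslant e^{tF(\lambda)}$, we have $\E_x[W_t]=W_0$, which is \eqref{eq:laplace}.
\end{proof}

\subsection{Moments of the subordinator}

The following is an elementary special case of \cite[Theorem 25.3]{Sato}.

\begin{lem}\label{lem:sub}
Let $\kappa,t>0$. Then $\E[L_t^\kappa]<\infty$ if and only if $\int_{\{z>1\}}z^\kappa\,\nu(\dd z)<\infty$.
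\end{lem}

\begin{proof}
Write $L_t=at+U+V$, where $U$ is the sum of the jumps of size at most $1$ and $V$ is the sum of the others. By the exponential formula for Poisson random measures and \eqref{eq:nu}, $\E[e^U]=\exp\{t\int_{(0,1]}(e^z-1)\,\nu(\dd z)\}<\infty$. So only $V$ matters, and we may assume $\nu((1,\infty))>0$. Then $V=\zeta_1+\dots+\zeta_K$, where $K$ is Poisson with positive mean, and the $\zeta_i$ are i.i.d.\ and independent of $K$, with law proportional to $\nu|_{(1,\infty)}$. From
$\zeta_1^\kappa\mathbf 1_{\{K\geqslant1\}}\leqslant V^\kappa\leqslant K^\kappa\sum_{i\leqslant K}\zeta_i^\kappa$ we get
\[
\mathbb P(K\geqslant1)\,\E[\zeta_1^\kappa]\leqslant\E[V^\kappa]\leqslant\E[K^{\kappa+1}]\,\E[\zeta_1^\kappa].\qedhere
\]
\end{proof}

\section{A lower bound for the transition probabilities of the JCIR process}\label{sec:lower}

In this section we compare the transition probabilities with those started at zero. For $t>0$ let $q_t:=\theta/(e^{bt}-1)$. Directly from \eqref{eq:v},
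\begin{equation}\label{eq:q}
v_t(\lambda)=q_t\Big(1-\frac{q_te^{bt}}{q_te^{bt}+\lambda}\Big)
\qquad\text{and}\qquad v_r(q_t)=q_{t+r},\quad r\geqslant0.
\end{equation}

\begin{prop}\label{prop:lower}
For all $t>0$ and $x,s\geqslant0$,
\begin{align}
\bP^t(x,\cdot)&\geqslant e^{-xq_t}\,\bP^t(0,\cdot),\label{eq:space}\\
\bP^{t+s}(0,\cdot)&\geqslant\exp\Big\{-\int_t^{t+s}F(q_r)\,\dd r\Big\}\,\bP^t(0,\cdot).\label{eq:time}
\end{align}
\end{prop}

\begin{proof}
Let $Q$ be the law of the sum of a Poisson number, with mean $xq_t$, of independent exponential variables with rate $q_te^{bt}$. By the first identity in \eqref{eq:q}, its Laplace transform is $e^{-xv_t(\lambda)}$. Hence \eqref{eq:laplace} gives the familiar decomposition $\bP^t(x,\cdot)=Q*\bP^t(0,\cdot)$. As $Q(\{0\})=e^{-xq_t}$, this proves \eqref{eq:space}.

Integrating \eqref{eq:space} against $\bP^s(0,\dd x)$ yields $\bP^{t+s}(0,\cdot)\geqslant\E_0[e^{-q_tX_s}]\,\bP^t(0,\cdot)$. By \eqref{eq:laplace} and the second identity in \eqref{eq:q}, this is \eqref{eq:time}.
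\end{proof}

\section{Moments of the JCIR process}\label{sec:moments}

We now compare $X_t$ with $L_t$. The tool is the standard exponential supermartingale, with $\theta$ playing the part that Lundberg's exponent plays in ruin theory.

\begin{prop}\label{prop:compare}
For all $x\geqslant0$ and $t>0$,
\[
\E_x\big[e^{\theta(X_t-L_t)}\big]\leqslant e^{\theta x}
\qquad\text{and}\qquad
\E_x\big[e^{\theta(e^{-2bt}L_t-X_t)}\big]\leqslant1.
\]
\end{prop}

\begin{proof}
Let $h\in C^1([0,t])$ satisfy $h'\leqslant bh(1-h/\theta)$, that is, $h'-bh\leqslant-\frac12\sigma^2h^2$. Put $M_s:=\sigma\int_0^sh(r)\sqrt{X_r}\,\dd B_r$. Since $X\geqslant0$, integration by parts gives
\[
h(t)X_t-h(0)x-\int_0^th(s)\,\dd L_s
=M_t+\int_0^t(h'-bh)(s)X_s\,\dd s
\leqslant M_t-\tfrac12\langle M\rangle_t.
\]
The process $\exp\{M-\frac12\langle M\rangle\}$ is a positive local martingale starting at $1$, so its expectation is at most $1$. Therefore
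\[
\E_x\Big[\exp\Big\{h(t)X_t-\int_0^th(s)\,\dd L_s\Big\}\Big]\leqslant e^{h(0)x}.
\]
The choice $h\equiv\theta$ gives the first inequality. For the second, take $h(s)=-\theta e^{-2b(t-s)}$. It is admissible because $-\theta\leqslant h<0$, so that $h'=2bh\leqslant bh(1-h/\theta)$. It remains to note that $h(t)=-\theta$, $h(0)x\leqslant0$ and $-\int_0^th(s)\,\dd L_s\geqslant\theta e^{-2bt}L_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Fix $x\geqslant0$ and $t>0$. By Proposition \ref{prop:compare}, the variables $\xi:=(X_t-L_t)^+$ and $\eta:=(e^{-2bt}L_t-X_t)^+$ have finite moments of all positive orders. Since
\[
0\leqslant X_t\leqslant L_t+\xi\qquad\text{and}\qquad 0\leqslant L_t\leqslant e^{2bt}(X_t+\eta),
\]
the inequality $(y+z)^\kappa\leqslant2^\kappa(y^\kappa+z^\kappa)$ shows that $\E_x[X_t^\kappa]<\infty$ if and only if $\E[L_t^\kappa]<\infty$. By Lemma \ref{lem:sub} this is equivalent to (iii), which involves neither $x$ nor $t$.
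\end{proof}

\section{Ergodicity of the JCIR process}\label{sec:erg}

The convergence to equilibrium is governed by
\[
R(t):=\int_t^\infty F(q_r)\,\dd r,\qquad t\geqslant1.
\]
Let $c:=1\vee\frac{\theta}{1-e^{-b}}$. Using $1-e^{-u}\leqslant1\wedge u$, we have for $r\geqslant1$
\begin{equation}\label{eq:Fq}
q_r\leqslant ce^{-br}\qquad\text{and}\qquad
F(q_r)\leqslant cae^{-br}+c\int_0^\infty(1\wedge ze^{-br})\,\nu(\dd z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ergodic} \textup{(a)}]
The function
\[
z\longmapsto\int_0^\infty(1\wedge ze^{-br})\,\dd r=\frac{(z\wedge1)+(\log z)^+}{b}
\]
is $\nu$-integrable by assumption. So \eqref{eq:Fq} shows that $R(1)<\infty$, and hence $R(t)\to0$ as $t\to\infty$.

Inequality \eqref{eq:time} now says that the measures $e^{-R(t)}\bP^t(0,\cdot)$, $t\geqslant1$, increase with $t$. Define
\[
\pi(A):=\lim_{t\to\infty}e^{-R(t)}\bP^t(0,A)
\]
for Borel sets $A$. By monotone convergence $\pi$ is a measure, and its mass is $1$. By this construction and \eqref{eq:space}, the probability measures $\pi$ and $\bP^t(x,\cdot)$ both dominate $e^{-xq_t-R(t)}\bP^t(0,\cdot)$. Subtracting this common part, we obtain for $t\geqslant1$
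\begin{equation}\label{eq:tv}
\|\bP^t(x,\cdot)-\pi\|_{TV}\leqslant2\big(1-e^{-xq_t-R(t)}\big)\leqslant2\big(xq_t+R(t)\big),
\end{equation}
and the right-hand side tends to $0$.

Letting $t\to\infty$ in $\bP^{t+s}(0,A)=\int\bP^s(y,A)\,\bP^t(0,\dd y)$ shows that $\pi$ is invariant. If $\mu$ is any invariant probability measure, then $\mu(A)=\int\bP^t(x,A)\,\mu(\dd x)\to\pi(A)$ by dominated convergence, so $\mu=\pi$.
\end{proof}

\section{Exponential ergodicity of the JCIR process}\label{sec:exp}

It remains to estimate $R(t)$ when the big jumps have a power moment.

\begin{proof}[Proof of Theorem \ref{thm:ergodic} \textup{(b)}]
Replacing $\kappa$ by $\kappa\wedge1$, we may assume $\kappa\leqslant1$. The hypothesis of part (a) holds, so $X$ is ergodic and \eqref{eq:tv} applies. Considering $z\leqslant1$ and $z>1$ separately, we see that $1\wedge ze^{-br}\leqslant(z\wedge z^\kappa)e^{-\kappa br}$. Thus \eqref{eq:Fq} and \eqref{eq:tv} give, for $t\geqslant1$,
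\[
\|\bP^t(x,\cdot)-\pi\|_{TV}\leqslant2c\Big(x+\frac{a}{b}+\frac1{\kappa b}\int_0^\infty(z\wedge z^\kappa)\,\nu(\dd z)\Big)e^{-\kappa bt}.
\]
The integral is finite by \eqref{eq:nu} and the hypothesis. For $t<1$ the distance is at most $2\leqslant2e^be^{-\kappa bt}$.
\end{proof}

\begin{rem}\label{rem:sharp}
Neither hypothesis of Theorem \ref{thm:ergodic} can be weakened. Suppose that $X$ is ergodic, and let $\ell:=\int e^{-\theta y}\,\pi(\dd y)>0$. By \eqref{eq:laplace}, $\ell=\exp\{-\int_0^\infty F(v_r(\theta))\,\dd r\}$. Since $e^u-1\geqslant u$ and $v_r(\theta)\geqslant\frac\theta2e^{-br}$, we have for $t\geqslant0$
\begin{align*}
\|\bP^t(0,\cdot)-\pi\|_{TV}\geqslant\E_0\big[e^{-\theta X_t}\big]-\ell
&\geqslant\ell\int_t^\infty F(v_r(\theta))\,\dd r\\
&\geqslant\ell\,(1-e^{-\theta/2})\int_t^\infty\nu\big((e^{br},\infty)\big)\,\dd r.
\end{align*}
Taking $t=0$ recovers the known necessity of the logarithmic moment \cite[Corollary 3.21]{Li11}. If the left-hand side is $O(e^{-\delta t})$, then so is $\nu((e^{b(t+1)},\infty))$, and hence $\int_{\{z>1\}}z^\kappa\,\nu(\dd z)<\infty$ for $0<\kappa<\delta/b$.

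For example, $\nu(\dd z)=\mathbf 1_{\{z>e\}}z^{-1}(\log z)^{-3}\,\dd z$ gives a JCIR process that is ergodic but not exponentially ergodic. In particular, the exponential ergodicity under a logarithmic moment alone, announced in the abstract of the arXiv version of \cite{FJKR}, cannot hold in the sense defined here.
\end{rem}

\end{document}
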